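\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An existence proof for Emden's equation on bent tubes in every dimension, with multibump solutions at corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that bending a waveguide creates a nonlinear bound state. The Dirichlet problem for $-\Delta u+\lambda u=u^p$ has a ground state on every bent, untwisted tube of constant cross-section which has one straight end and is asymptotically straight at the other. The dimension, the cross-section and the subcritical exponent are arbitrary, the bend may be as weak as one likes, and corners and junctions are allowed. In the mass-subcritical range there is also a ground state of every prescribed mass. This is a nonlinear counterpart of the theorem of Exner--\v{S}eba and Goldstone--Jaffe. As an application we construct, in expanding tubular domains with corners, multibump solutions with any prescribed signs at any prescribed corners.
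\end{abstract}

\section{Introduction}

The subject of this paper is the existence of positive solutions $u\in H_0^1(\Omega)$ to
\begin{equation}\label{bvp}
\left\{\begin{array}{rcll}
-\Delta u+\lambda u&=&|u|^{p-1}u&\text{in }\Omega\\
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
when $\Omega\subset\R^N$, $N\ge2$, is an unbounded tube of constant cross-section which is not straight. Throughout, $1<p<p^*$, where $p^*=\frac{N+2}{N-2}$ for $N\ge3$ and $p^*=\infty$ for $N=2$. For $\lambda=0$ this is Emden's equation. It describes standing waves in a self-focusing waveguide, and the question is whether a bend or a corner can trap such a wave.

Pacella, Plum and R\"utters \cite{PPR} settled one instance by computer assistance: for the planar $L$-shaped domain, $\lambda=0$ and $p=3$, they enclosed a nondegenerate solution localized at the corner. Their aim was to obtain multibump solutions in the tubular neighborhood of an expanding curve with corners, with the bumps sitting at the corners, and they left this for future work. For smooth curves, multibump solutions had been found in \cite{DY,ACP1,ACP2} by gluing copies of a solution on the straight cylinder.

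For the linear equation the trapping question has a famous answer. The Dirichlet Laplacian on a bent, untwisted, asymptotically straight tube always has an eigenvalue below its essential spectrum. This is due to Exner and \v{S}eba \cite{ES} and to Goldstone and Jaffe \cite{GJ}; see \cite{DE,CDFK} for general tubes, \cite{ESS} for the $L$-shape, and \cite{BK} for the eigenvalue problem of the $p$-Laplacian. The general proofs use trial functions spread over a very long piece of the tube, so that their longitudinal energy is negligible.

This device is not available for \eqref{bvp}, whose solutions have a definite length. A ground state exists on the straight cylinder \cite{Est}, while a half-cylinder carries no solution \cite{EL}. By concentration-compactness \cite{Lions}, a tube has a ground state if its Sobolev constant is strictly smaller than that of the cylinder. This inequality is available for domains which bulge beyond the cylinder (see \cite{LTW,dPF}), and it follows from the linear theorem when $p$ is close to $1$. But a bent tube is not wider than a straight one, and we know of no earlier result for general bends and general exponents.

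Here we prove the strict inequality for every bent tube with one straight end, in every dimension and for every subcritical $p$. We obtain ground states with prescribed frequency $\lambda$ and with prescribed mass. The effect is not a consequence of linear binding: we exhibit a domain which has no eigenvalue below the threshold but has a ground state for every $p$. We then solve the problem posed in \cite{PPR}, for curves and networks with arbitrary angles in any dimension.

Let us describe the method. We place the ground state of the cylinder far out in the straight end, so that only its exponentially small tail reaches the bend. Energy comparisons through tails go back to Bahri and Li \cite{BLi} and Bahri and Lions \cite{BL}. The problem then becomes linear, but at a fixed distance below the threshold, where the longitudinal energy cannot be neglected. The new ingredient is an exact identity for this problem. As longitudinal coordinate we take the arclength along \emph{each} parallel curve. These coordinates preserve volume and turn bending into a shear $\alpha$, which satisfies the Burgers-type equation
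$$\dive_t\alpha-\tfrac12\partial_\ell|\alpha|^2=0 .$$
Because of this equation, the shear costs no energy on functions which are exponential in $\ell$, however strong the bend is. At a corner one finds a shock and a rarefaction fan, and the equation becomes an inequality with the favorable sign. Lengths of parallel curves are a classical tool \cite{PW}, and sheared strips were studied in \cite{BAK}, but we have not seen this identity elsewhere.

Two limitations should be stated. First, we need one end to be exactly straight, which the linear theorem does not require, and we do not know whether this can be dropped. Second, we prove neither uniqueness nor nondegeneracy. Both were recently established for Emden's equation in convex planar domains \cite{BCDT,CLPZZ}, but bent tubes are not convex. Our gluing does not need these properties. It is a local minimization in the tradition of \cite{CZR,BJ}, and uses only compactness of the set of ground states.

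Section 2 contains the statements. In Section 3 we construct the coordinates, and in Section 4 we prove the linear estimate. Section 5 describes the tail of a solution on the cylinder. The existence theorem is proved in Section 6, the example without eigenvalues is given in Section 7, and Section 8 treats expanding domains.

\section{Existence and Multiplicity Theorems}

Let $\omega\subset\R^{N-1}$ be a bounded domain, with no regularity assumed. Let $\mu_1<\mu_2$ be its first two Dirichlet eigenvalues and $\varphi>0$ the first eigenfunction, with $\|\varphi\|_{L^2(\omega)}=1$. We write
$$C=\R\times\omega,\qquad C_+=(0,\infty)\times\omega,$$
and denote points of $C$ by $(\ell,t)$. Functions in $H_0^1$ are extended by zero, and $\|\cdot\|_s$ is the $L^s$-norm.

\begin{definition}
A \emph{tube} is a set $T$ which, after a rigid motion, is the image of an injective, locally bi-Lipschitz map $X:C\to\R^N$ such that
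\begin{itemize}
\item[(T1)] $X(\ell,t)=(\ell,t)$ for $\ell<1$;
\item[(T2)] $|dX|^2=(d\ell+\alpha\cdot dt)^2+|dt|^2$ a.e., for some measurable $\alpha:C\to\R^{N-1}$ with $|\alpha|\le\mathrm{const}\,(1+|\ell|)$;
\item[(T3)] $\dive_t\alpha-\frac12\partial_\ell|\alpha|^2\ge0$ in the sense of distributions on $C$.
\end{itemize}
The tube is \emph{bent} if $X$ is not the identity. We put $T_L=X(\{\ell<L\})$.
\end{definition}

Condition (T2) says that the curves $t=\mathrm{const}$ are parallel and that $\ell$ is their arclength. We will see that (T3) holds automatically for the usual tubes, with or without a corner.

\begin{definition}
A domain $\Omega$ is \emph{asymptotically cylindrical} if for every $\eps>0$ there are a closed ball $B$ and a $C^1$-diffeomorphism of $\Omega\setminus B$ onto an open subset of a disjoint union of finitely many copies of $C$, whose derivative is everywhere within $\eps$ of an isometry.
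\end{definition}

Let $\lambda_1(\Omega)$ be the bottom of the spectrum of the Dirichlet Laplacian, and
$$q(u)=\int\big(|\nabla u|^2+\lambda u^2\big),\qquad E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.$$
We consider the two minimization problems
\begin{align*}
S(\Omega)&=\inf\{q(u):\ u\in H_0^1(\Omega),\ \|u\|_{p+1}=1\},\\
e_m(\Omega)&=\inf\{E(u):\ u\in H_0^1(\Omega),\ \|u\|_2^2=m\}.
\end{align*}
A \emph{ground state} of \eqref{bvp} is a positive solution which is a multiple of a minimizer for $S(\Omega)$.

\begin{theorem}\label{main}
Let $\Omega$ be an asymptotically cylindrical domain which contains a bent tube, both with respect to the cross-section $\omega$. Then $\lambda_1(\Omega)>0$ and the following hold.
\begin{itemize}
\item[\rm(a)] Let $1<p<p^*$ and $\lambda>-\lambda_1(\Omega)$. Then $S(\Omega)<S(C)$, every minimizing sequence for $S(\Omega)$ is relatively compact in $H_0^1(\Omega)$, and \eqref{bvp} has a ground state.
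\item[\rm(b)] Let $1<p<1+\frac4N$ and $m>0$. Then $e_m(\Omega)<e_m(C)$, every minimizing sequence for $e_m(\Omega)$ is relatively compact in $H_0^1(\Omega)$, and there is a positive minimizer.
\end{itemize}
\end{theorem}

To recall the tubes of the linear theory, let $\gamma:\R\to\R^N$ be a $C^2$-curve of unit speed, with a parallel orthonormal frame $n_1,\dots,n_{N-1}$ of its normal spaces \cite{Bishop}. Thus $n_i'=-\kappa_i\gamma'$ and $\gamma''=\sum_i\kappa_in_i$. Put
\begin{equation}\label{fermi}
Y(s,t)=\gamma(s)+\sum_it_in_i(s),\qquad (s,t)\in\R\times\omega .
\end{equation}
As usual we assume that $Y$ is injective and that $\sup_{s,t}|\kappa(s)\cdot t|<1$.

\begin{corollary}\label{cor}
Theorem \ref{main} applies to the following domains.
\begin{itemize}
\item[\rm(i)] $\Omega=Y(\R\times\omega)$, if $\kappa\not\equiv0$, $\kappa(s)=0$ for $s$ near $-\infty$, and $\kappa(s)\to0$ as $s\to+\infty$.
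\item[\rm(ii)] $\Omega=\{x:\dist(x,\Lambda)<r\}$, if $\Lambda$ is a finite union of rays from the origin which is not contained in a line.
\item[\rm(iii)] The $L$-shaped domain $((-1,\infty)\times(0,1))\cup((-1,0)\times(-\infty,1))$.
\end{itemize}
\end{corollary}

The next result shows that the mechanism differs from linear binding.

\begin{theorem}\label{nolinear}
Given $\omega$ and $\lambda\ge0$, there is a domain $\Omega$, equal outside a ball to a single half-cylinder with cross-section $\omega$, such that $\lambda_1(\Omega)=\mu_1$ and \eqref{bvp} has a ground state for every $p\in(1,p^*)$.
\end{theorem}

For the last theorem, let $\Gamma\subset\R^N$ be a connected set which is a finite union of compact regular $C^1$-arcs, and put
$$\Omega_R=\{x:\ \dist(x,R\Gamma)<1\}.$$
For $a\in\Gamma$ let $\Lambda_a$ be the union of the one-sided tangent rays to these arcs at $a$, drawn from the origin. We call $a$ a \emph{corner} if $\Lambda_a$ is not contained in a line. This includes junctions. By Corollary \ref{cor}(ii), problem \eqref{bvp} with $\lambda\ge0$ then has ground states on $\Omega^a=\{x:\dist(x,\Lambda_a)<1\}$.

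\begin{theorem}\label{multi}
Let $\lambda\ge0$ and $1<p<p^*$. Let $a_1,\dots,a_n$ be distinct corners of $\Gamma$, and $\sigma_1,\dots,\sigma_n\in\{1,-1\}$. For all large $R$, problem \eqref{bvp} has a solution $u_R$ on $\Omega_R$ such that
$$\Big\|u_R-\sum_{j=1}^n\sigma_jw_{j,R}(\cdot-Ra_j)\Big\|_{H^1(\R^N)}\to0\qquad(R\to\infty),$$
where $w_{j,R}$ is a ground state on $\Omega^{a_j}$. If all $\sigma_j=1$, then $u_R>0$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] If $\Gamma$ has $n$ corners, we can apply Theorem \ref{multi} to every non-empty subset of them. For large $R$ this gives at least $3^n-1$ non-trivial solutions, of which $2^n-1$ are positive.
\item[(b)] For the domain in Corollary \ref{cor}(iii) we obtain existence for every $p>1$. We do not recover the numerical enclosure or the nondegeneracy which \cite{PPR} gives for $p=3$.
\end{itemize}
\end{remark}

\section{Construction of the coordinates}

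We begin with the change of variables. The metric in (T2) has determinant $1$, so $X$ preserves volume. Moreover $\alpha=0$ for $\ell<1$.

\begin{lemma}\label{transplant}
Let $w\in H_0^1(C)$ with $\alpha w_\ell\in L^2$. Then $u=w\circ X^{-1}$ belongs to $H_0^1(T)$, it has the same $L^s$-norms as $w$, and
\begin{equation}\label{dirichlet}
\int_T|\nabla u|^2=\int_C\big(w_\ell^2+|\nabla_tw-\alpha w_\ell|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The coframe $d\ell+\alpha\cdot dt,\ dt_1,\dots,dt_{N-1}$ is orthonormal, and $dw=w_\ell(d\ell+\alpha\cdot dt)+(\nabla_tw-\alpha w_\ell)\cdot dt$. This gives \eqref{dirichlet} for $w\in C_c^\infty(C)$. By density it holds if $w$ has bounded support, since $\alpha$ is bounded there. In general we multiply by cutoffs $\eta(\ell/k)$ and let $k\to\infty$, using that $\alpha/k$ is uniformly bounded on their supports.
\end{proof}

\subsection{Curved tubes}\label{curved}

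Let $Y$ be as in Corollary \ref{cor}(i). After a shift of $s$ and a rigid motion, $\kappa=0$ and $Y$ is the identity for $s\le1$. We have
$$|dY|^2=J^2ds^2+|dt|^2,\qquad J=1-\kappa(s)\cdot t,$$
and $J$ lies between two positive constants. Put
$$\beta(s)=\int_0^s\kappa,\qquad \ell=\int_0^sJ\,ds'=s-\beta(s)\cdot t .$$
Then $(s,t)\mapsto(\ell,t)$ is a $C^1$-diffeomorphism of $C$, and we define $X(\ell,t)=Y(s,t)$. Since $J\,ds=d\ell+\beta\cdot dt$, condition (T2) holds with $\alpha(\ell,t)=\beta(s(\ell,t))$. The growth bound follows because $\kappa$ is bounded and $|s|\le\mathrm{const}\,|\ell|$. From $s_\ell=1/J$ and $\nabla_ts=\beta/J$ we get
$$\dive_t\alpha=\frac{\kappa\cdot\beta}{J}=\frac12\partial_\ell|\alpha|^2 .$$
So (T3) holds with equality. The tube is bent because $\alpha\not\equiv0$. It is asymptotically cylindrical, by means of the map $Y^{-1}$, because $J\to1$ as $|s|\to\infty$.

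\subsection{Corners}

In the plane let $e_\vartheta=(\cos\vartheta,\sin\vartheta)$ and $n_\vartheta=(-\sin\vartheta,\cos\vartheta)$. Fix $0<\theta<\pi$, put $b=\tan(\theta/2)$, and consider the broken line
$$\Lambda=\{se_0:s\le0\}\cup\{se_\theta:s\ge0\}.$$
We define $Z:\R^2\to\R^2$ and $a:\R^2\to\R$ on four sectors of the $(\ell,\tau)$-plane:
$$
\begin{array}{lll}
\ell\le-b\max\{\tau,0\}: & Z=\ell e_0+\tau n_0, & a=0,\\[1mm]
\tau\ge0,\ \ell\ge-b\tau: & Z=(\ell+2b\tau)e_\theta+\tau n_\theta, & a=2b,\\[1mm]
\tau<0,\ 0\le\ell\le-\theta\tau:\quad & Z=\tau n_{-\ell/\tau}, & a=-\ell/\tau,\\[1mm]
\tau\le0,\ \ell\ge-\theta\tau: & Z=(\ell+\theta\tau)e_\theta+\tau n_\theta,\quad & a=\theta .
\end{array}
$$
The formulas for $Z$ agree on common boundaries; on $\ell=-b\tau$ this is the identity $-be_0+n_0=be_\theta+n_\theta$. The four images are sectors which tile the plane. The curves $\tau=\mathrm{const}$ are mapped to the parallel curves of $\Lambda$, and $\dist(Z,\Lambda)=|\tau|$. In each sector
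$$dZ=(d\ell+a\,d\tau)\,e_\vartheta+d\tau\,n_\vartheta,$$
with $\vartheta=0,\ \theta,\ -\ell/\tau,\ \theta$ respectively. In particular $Z$ is bi-Lipschitz.

We compute the distribution $a_\tau-\frac12(a^2)_\ell$. It vanishes inside each sector; in the third one both terms equal $\ell/\tau^2$. The function $a$ is continuous across the two edges of that sector. Near the ray $\ell=-b\tau<0$ we have $a=2bH(\ell+b\tau)$, with the Heaviside function $H$. There both terms equal $2b^2H'(\ell+b\tau)$, and they cancel. The origin contributes nothing, since $a$ is bounded. Only the jump across the ray $\{\tau=0,\ \ell>0\}$ remains, so
$$a_\tau-\tfrac12(a^2)_\ell=\big(2\tan\tfrac\theta2-\theta\big)\,H(\ell)\,H'(\tau)\ \ge\ 0 .$$
Hence $X(\ell,t)=(Z(\ell,t_1),t_2,\dots,t_{N-1})$ satisfies (T2) and (T3) with $\alpha=(a,0,\dots,0)$. It satisfies (T1) after a translation of $\ell$ and $x_1$. If $\omega$ is the ball of radius $r$ about $0$, this bent tube is the $r$-neighborhood of $\Lambda$ in $\R^N$.

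\begin{proof}[Proof of Corollary \ref{cor}]
Case (i) was treated in Section \ref{curved}. In case (ii), two of the rays are not collinear, and their $r$-neighborhood is a bent tube. Outside a large ball the neighborhoods of the individual rays are disjoint and lie in cylinders of radius $r$. In case (iii), the domain contains the $\frac12$-neighborhood of its midline, and its two ends are half-strips of width $1$.
\end{proof}

\section{Computation of the reflected energy}

Let $T$ be a tube and $\lambda>-\mu_1$. We put
$$\nu=\sqrt{\mu_1+\lambda},\qquad \psi(\ell,t)=\varphi(t)e^{-\nu\ell},\qquad \eta_L(\ell)=\min\{1,\max\{L-\ell,0\}\},$$
and
$$Q(w)=\int_{C_+}\big(w_\ell^2+|\nabla_tw-\alpha w_\ell|^2+\lambda w^2\big).$$
On the straight cylinder, $\psi$ solves $-\Delta\psi+\lambda\psi=0$, and
\begin{equation}\label{straight}
\int_{C_+}\big(|\nabla\psi|^2+\lambda\psi^2\big)=\frac{\nu^2+\mu_1+\lambda}{2\nu}=\nu .
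\end{equation}
The following lemma is the core of the paper. It says that the same data at $\ell=0$ can be continued more cheaply into any bent tube.

\begin{lemma}\label{key}
For every tube, $Q(\psi)\le\nu$. If the tube is bent, there are $L>1$ and $\zeta\in C_c^\infty((0,L)\times\omega)$ such that
\begin{equation}\label{attr}
Q(\eta_L\psi+\zeta)<\nu .
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi_\ell=-\nu\psi$, we have
\begin{align*}
|\nabla_t\psi-\alpha\psi_\ell|^2-|\nabla_t\psi|^2&=\nu\,\alpha\cdot\nabla_t(\psi^2)+\nu^2|\alpha|^2\psi^2\\
&=\nu\Big(\alpha\cdot\nabla_t(\psi^2)-\tfrac12|\alpha|^2\partial_\ell(\psi^2)\Big).
\end{align*}
Together with \eqref{straight} this gives the identity
\begin{equation}\label{identity}
Q(\psi)-\nu=\nu\int_{C_+}\Big(\alpha\cdot\nabla_t(\psi^2)-\tfrac12|\alpha|^2\partial_\ell(\psi^2)\Big).
\end{equation}
By (T3), the integral on the right is $\le0$ if $\psi$ is replaced by any function in $C_c^\infty(C)$. We approximate $\varphi$ in $H_0^1(\omega)$ by test functions and cut off in $\ell$. As $\alpha$ vanishes for $\ell<1$ and grows at most linearly, we can pass to the limit, and $Q(\psi)\le\nu$ follows.

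For each $\zeta\in C_c^\infty(C_+)$ we have $Q(\eta_L\psi+\zeta)\to Q(\psi+\zeta)$ as $L\to\infty$. So it remains to show that $X$ is the identity if
$$Q(\psi+\zeta)\ge\nu\qquad\text{for all }\zeta\in C_c^\infty(C_+).$$
In this case $\zeta=0$ minimizes $Q(\psi+\zeta)$. Let $\Psi=\psi\circ X^{-1}$, extended by zero outside $T$. By (T1) and Lemma \ref{transplant}, $\Psi\in H^1_{\rm loc}(\R^N)$, and $\Psi$ is square integrable outside $C$. By minimality and \eqref{dirichlet}, $\Psi$ is a weak solution of $-\Delta\Psi+\lambda\Psi=0$ in the connected open set $X(C_+)$. Hence it is real analytic there.

Write $x=(x_1,x')$. On $(-\infty,1)\times\omega$ we have $\Psi=\varphi(x')e^{-\nu x_1}$, so
$$\partial_{x_1}\Psi=-\nu\Psi .$$
By analytic continuation this equation holds on all of $T$. It also holds a.e. outside $T$, where $\Psi=0$. Therefore $\Psi(x)=g(x')e^{-\nu x_1}$ a.e. in $\R^N$, for some function $g$. Square integrability outside $C$ forces $g=0$ a.e. outside $\omega$. Since $\Psi>0$ on $T$, the set $T\setminus C$ has measure zero.

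By (T1) and injectivity, $X(C_+)\subset C_+$ up to a null set. Also $|\partial_\ell X|=1$, so the first component of $X$ satisfies $X_1\le\ell$. As $X$ preserves volume,
$$\int_{C_+}e^{-\ell}\le\int_{C_+}e^{-X_1}=\int_{X(C_+)}e^{-x_1}\le\int_{C_+}e^{-x_1}.$$
Thus $X_1=\ell$. Then $\partial_\ell X$ is the first coordinate vector, and $X$ is the identity.
\end{proof}

Note that condition \eqref{attr} does not involve $p$.

\section{Decay at infinity}

Next we show that the tail of a positive solution on the cylinder is a multiple of $\psi$. For smooth cross-sections such asymptotics are known \cite{BN}. We include a short proof which needs no boundary regularity.

\begin{lemma}\label{tail}
Let $\lambda>-\mu_1$ and $1<p<p^*$, and let $U\in H_0^1(C)$ be a positive solution of \eqref{bvp} on $C$. There is $c>0$ such that
$$e^{\nu k}\,U(\ell+k,t)\to c\,\psi(\ell,t)\qquad\text{in }H^1(C_+)\text{ as }k\to\infty .$$
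\end{lemma}

\begin{proof}
Let $g(\ell)=\min\{\sigma|\ell|,n\}$ with $\sigma,n>0$, and let $q(\cdot,\cdot)$ be the bilinear form of $q$. For $v\in H_0^1(C)$,
\begin{equation}\label{agmon}
q(v,e^{2g}v)=q(e^gv)-\int g'^2e^{2g}v^2\ \ge\ c_0\|e^gv\|_{H^1}^2,
\end{equation}
with $c_0>0$ independent of $n$, provided $\sigma<\nu$. The same holds for $\sigma<\sqrt{\mu_2+\lambda}$ if $v(\ell,\cdot)$ is orthogonal to $\varphi$ for a.e. $\ell$.

Fix $\sigma_0\in(\nu/p,\nu)$ and use \eqref{agmon} with $\sigma=\sigma_0$ and $v=U$. For every $\rho>0$, the equation and H\"older's inequality give
$$c_0\|e^gU\|_{H^1}^2\le\|U\|_{L^{p+1}(|\ell|>\rho)}^{p-1}\|e^gU\|_{p+1}^2+e^{2\sigma_0\rho}\|U\|_{p+1}^{p+1}.$$
For large $\rho$ the first term on the right is absorbed by Sobolev's inequality. Letting $n\to\infty$ we obtain $e^{\sigma_0|\ell|}U\in L^{p+1}$, that is,
\begin{equation}\label{source}
e^{p\sigma_0|\ell|}U^p\in L^{(p+1)/p}(C),\qquad\text{where }p\sigma_0>\nu .
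\end{equation}

Write $U=A(\ell)\varphi+W$ with $W(\ell,\cdot)$ orthogonal to $\varphi$, and choose $\sigma$ with $\nu<\sigma<\min\{p\sigma_0,\sqrt{\mu_2+\lambda}\}$. Testing the equation with $e^{2g}W$ gives
$$c_0\|e^gW\|_{H^1}^2\le\|e^gU^p\|_{(p+1)/p}\|e^gW\|_{p+1}.$$
By \eqref{source}, $e^{\sigma|\ell|}W\in H^1(C)$. Hence $e^{\nu k}W(\ell+k,t)\to0$ in $H^1(C_+)$.

The function $A\in H^1(\R)$ solves $-A''+\nu^2A=h$, where $h=\int_\omega U^p\varphi\,dt>0$. By \eqref{source} and H\"older's inequality, $\int e^{\nu|s|}h(s)\,ds<\infty$. From
$$A(\ell)=\frac1{2\nu}\int_\R e^{-\nu|\ell-s|}h(s)\,ds$$
and dominated convergence we see that $e^{\nu\ell}A$ and $e^{\nu\ell}A'$ are bounded. As $\ell\to\infty$ they tend to $c$ and $-\nu c$, where $c=\frac1{2\nu}\int e^{\nu s}h(s)\,ds>0$. Thus $e^{\nu k}A(\ell+k)\to ce^{-\nu\ell}$ in $H^1(0,\infty)$.
\end{proof}

\section{Existence of ground states}

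We first combine the two preceding sections.

\begin{lemma}\label{compare}
Let $U$ be as in Lemma \ref{tail}, and assume \eqref{attr}. There are $\delta>0$, positive numbers $\eps_k\to0$ and functions $u_k\in H_0^1(T_L)$ such that
\begin{align*}
q(u_k)&=q(U)-(\delta+o(1))\,\eps_k^2,\\
\|u_k\|_{p+1}^{p+1}&=\|U\|_{p+1}^{p+1}+O(\eps_k^{p+1}),\qquad \|u_k\|_2^2=\|U\|_2^2+O(\eps_k^2).
\end{align*}
\end{lemma}

\begin{proof}
Let $U_k(\ell,t)=U(\ell+k,t)$ and $\eps_k=ce^{-\nu k}$, and put
$$w_k=\eta_LU_k+\eps_k\zeta,\qquad u_k=w_k\circ X^{-1}\in H_0^1(T_L).$$
For $\ell\le0$ we have $w_k=U_k$ and $\alpha=0$. On $C_+$, Lemma \ref{tail} gives $U_k/\eps_k\to\psi$ and $w_k/\eps_k\to\eta_L\psi+\zeta$ in $H^1$. Since $\alpha$ is bounded for $\ell\le L$, Lemma \ref{transplant} and \eqref{straight} yield
\begin{align*}
q(u_k)-q(U)&=Q(w_k)-\int_{C_+}\big(|\nabla U_k|^2+\lambda U_k^2\big)\\
&=\eps_k^2\big(Q(\eta_L\psi+\zeta)-\nu+o(1)\big).
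\end{align*}
The other two estimates hold because $X$ preserves volume, and because $w_k$ and $U_k$ differ only on $C_+$, where both are $O(\eps_k)$ in $H^1$.
\end{proof}

The remaining arguments follow the concentration-compactness scheme \cite{Lions}. We use the Brezis--Lieb lemma \cite{BrL} and Lions' vanishing lemma. In our setting the latter says that a bounded sequence in $H_0^1(C)$ which does not tend to $0$ in $L^{p+1}$ has a subsequence with a non-zero weak limit, after translations in $\ell$.

\begin{lemma}\label{escape}
Let $\Omega$ be asymptotically cylindrical and $u_k\rightharpoonup0$ in $H_0^1(\Omega)$. Along a subsequence there are $\tilde u_k\in H_0^1(C)$ with
$$\|\nabla\tilde u_k\|_2\le\|\nabla u_k\|_2+o(1),\qquad \|\tilde u_k\|_s=\|u_k\|_s+o(1)\quad(s=2,\ p+1).$$
\end{lemma}

\begin{proof}
Fix $\eps>0$ and the corresponding ball $B$. Let $\chi\in C_c^\infty(\R^N)$ satisfy $0\le\chi\le1$, and $\chi=1$ near $B$. By Rellich's theorem, replacing $u_k$ by $(1-\chi)u_k$ changes its $L^s$-norms by $o(1)$ and increases $\|\nabla u_k\|_2$ by at most $o(1)$. We approximate $(1-\chi)u_k$ by a function in $C_c^\infty(\Omega\setminus B)$ and transfer it to the copies of $C$. This changes the three norms by factors $1+O(\eps)$. The pieces have compact supports, so they can be placed disjointly in one cylinder. A diagonal argument with $\eps\to0$ completes the proof.
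\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\|u_k\|_2=1$ and $\|\nabla u_k\|_2\to0$, then $u_k\rightharpoonup0$, and Lemma \ref{escape} contradicts $\mu_1>0$. So $\lambda_1(\Omega)>0$. Also $\lambda_1(\Omega)\le\mu_1$, since $\Omega$ contains a half-cylinder.

(a) The form $q$ is coercive on $H_0^1(\Omega)$ and on $H_0^1(C)$. Consider a minimizing sequence $u_k\rightharpoonup u$ on either domain, with infimum $S>0$, and let $\theta=\|u\|_{p+1}^{p+1}$. The Brezis--Lieb lemma gives
$$S=q(u)+\lim q(u_k-u)\ge S\big(\theta^{\frac2{p+1}}+(1-\theta)^{\frac2{p+1}}\big).$$
Hence either $u=0$, or $\theta=1$ and $u_k\to u$ strongly. In the second case $|u|$ is also a minimizer. A multiple of it solves \eqref{bvp}, and it is positive by the strong maximum principle.

On $C$ the case $u=0$ is avoided by translations, so there is a ground state $U$ on $C$. By Lemma \ref{key}, condition \eqref{attr} holds. Since $p+1>2$, Lemma \ref{compare} provides functions $v\in H_0^1(T_L)\subset H_0^1(\Omega)$ with
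$$\frac{q(v)}{\|v\|_{p+1}^2}<\frac{q(U)}{\|U\|_{p+1}^2}=S(C).$$
Thus $S(\Omega)<S(C)$. By Lemma \ref{escape}, the case $u=0$ cannot occur on $\Omega$.

(b) By the Gagliardo--Nirenberg inequality, $e_m$ is finite and minimizing sequences are bounded, on either domain. If $0<\|v\|_2^2=m'\le m$, comparison with $\sqrt{m/m'}\,v$ shows that
$$E(v)\ge\frac{m'}{m}\,e_m,\qquad\text{with strict inequality if }m'<m .$$
For a minimizing sequence $u_k\rightharpoonup u$ we have $E(u_k)=E(u)+E(u_k-u)+o(1)$, and the mass splits in the same way. So $0<\|u\|_2^2<m$ is impossible. If $\|u\|_2^2=m$, then $u_k\to u$ in $L^2$, hence in $L^{p+1}$, and hence in $H^1$ because $E(u)\ge e_m$. Again, either $u=0$ or the convergence is strong, and then $|u|$ is a positive minimizer.

Take $f\in C_c^\infty(\R)$ with $\|f\|_2^2=m$. Since $p<5$, the functions $\sqrt\eps f(\eps\ell)\varphi(t)$ with small $\eps$ show that $e_m(C)<\frac12\mu_1m$. So minimizing sequences on $C$ do not tend to $0$ in $L^{p+1}$, and $e_m(C)$ has a positive minimizer $U$. It solves \eqref{bvp} with a multiplier $\lambda$ satisfying
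$$\lambda m=\|U\|_{p+1}^{p+1}-\|\nabla U\|_2^2>-2E(U)>-\mu_1m .$$
Hence Lemmas \ref{key} and \ref{compare} apply with this $\lambda$. Let $v_k$ be the functions from Lemma \ref{compare}, and let
$$I(v)=E(v)+\frac\lambda2\|v\|_2^2=\frac12q(v)-\frac1{p+1}\|v\|_{p+1}^{p+1}.$$
Then $I(v_k)=I(U)-(\frac\delta2+o(1))\eps_k^2$. The factor $\theta_k=\sqrt m/\|v_k\|_2$ is $1+O(\eps_k^2)$. Since $q(U)=\|U\|_{p+1}^{p+1}$, we also have $q(v_k)-\|v_k\|_{p+1}^{p+1}=O(\eps_k^2)$. Therefore $I(\theta_kv_k)=I(v_k)+O(\eps_k^4)$, which is less than $I(U)$ for large $k$. Both $\theta_kv_k$ and $U$ have mass $m$, so $e_m(\Omega)<e_m(C)$. By Lemma \ref{escape}, the case $u=0$ cannot occur on $\Omega$.
\end{proof}

\begin{remark}\label{trunc}
The proof of (a) uses only that $\Omega$ is asymptotically cylindrical and contains $T_L$, for some $L$ satisfying \eqref{attr}. What lies beyond $\ell=L$ is irrelevant, and $L$ does not depend on $p$.
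\end{remark}

\section{A domain without linear bound states}

\begin{proof}[Proof of Theorem \ref{nolinear}]
We bend a cylinder slightly and cut it off behind the bend. Fix $\kappa_0\in C_c^\infty((1,2),\R^{N-1})$ with $\kappa_0\not\equiv0$, and let $\beta_0(s)=\int_0^s\kappa_0$. Consider \eqref{fermi} with $\kappa=\eps\kappa_0$. For small $\eps$ the map $Y$ is injective, because its derivative is $O(\eps)$-close to the identity on the convex hull of $C$. By Section \ref{curved} we get a tube with $\alpha=\eps\beta_0(\ell)+O(\eps^2)$, uniformly on $C$.

For fixed $\zeta\in C_c^\infty(C_+)$ we use $Q(\psi)\le\nu$ and $q(\psi,\zeta)=0$, and integrate by parts, to obtain
$$Q(\psi+\eps\zeta)\le\nu+\eps^2\Big(2\int_{C_+}(\beta_0'-2\nu\beta_0)\cdot\nabla_t\psi\;\zeta+q(\zeta)\Big)+O(\eps^3).$$
Now $\beta_0'-2\nu\beta_0\not\equiv0$, since $\beta_0$ vanishes for $s<1$ but not identically. Moreover no directional derivative of $\varphi$ vanishes identically. So we can choose $\zeta$ such that the bracket is negative. Take $L=\frac2\nu\log\frac1\eps$. Replacing $\psi$ by $\eta_L\psi$ changes $Q$ by $O(e^{-2\nu L})=O(\eps^4)$, so \eqref{attr} holds for small $\eps$, with $\eps\zeta$ in place of $\zeta$. By Remark \ref{trunc}, $\Omega=T_L$ has a ground state for every $p\in(1,p^*)$.

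It remains to prove $\lambda_1(\Omega)\ge\mu_1$. Let $u\in H_0^1(\Omega)$ and $w=u\circ X\in H_0^1((-\infty,L)\times\omega)$, and put
$$A=\int w_\ell^2,\qquad B=\int\big(|\nabla_tw|^2-\mu_1w^2\big).$$
The contribution of each cross-section to $B$ is non-negative, and $w=0$ at $\ell=L$. Hence $\int_{0<\ell<L}|\nabla_tw|^2\le B+\mu_1L^2A$. By \eqref{dirichlet} and Young's inequality,
$$\int\big(|\nabla u|^2-\mu_1u^2\big)\ge\tfrac12A+B-2\|\alpha\|_\infty^2\big(B+\mu_1L^2A\big).$$
The right-hand side is non-negative for small $\eps$, because $\|\alpha\|_\infty L=O(\eps\log\frac1\eps)$.
\end{proof}

\section{Solutions in expanding domains}

In this section we prove Theorem \ref{multi}. We write $\|\cdot\|$ for the norm of $H^1(\R^N)$, $\Omega^j=\Omega^{a_j}$, and
$$c_p=\frac12-\frac1{p+1},\qquad I(u)=\frac12q(u)-\frac1{p+1}\|u\|_{p+1}^{p+1}.$$
We start with three observations.

(i) The form $q$ is coercive on $H_0^1(\Omega_R)$, uniformly for $R\ge1$. Indeed, $\Gamma$ is a finite union of Lipschitz graphs over intervals. So $\Omega_R$ meets any cube of side $\rho\ge1$ in a set of measure at most $\mathrm{const}\cdot\rho$. For a fixed large $\rho$ this is less than half of the cube, and Poincar\'e's inequality applies on each cube.

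(ii) We have $\dist(x+Ra_j,R\Gamma)\to\dist(x,\Lambda_{a_j})$ locally uniformly. Hence each compact subset of $\Omega^j$ lies in $\Omega_R-Ra_j$ for large $R$. Also, weak limits of functions in $H_0^1(\Omega_R-Ra_j)$ vanish outside the closure of $\Omega^j$. Such a limit $v$ belongs to $H_0^1(\Omega^j)$, as one sees by approximating it with $v(\theta x)$, $\theta\downarrow1$.

(iii) By Theorem \ref{main}, the set $\mathcal K_j$ of ground states on $\Omega^j$ is non-empty and compact in $H^1$. Its elements satisfy $q(w)=\|w\|_{p+1}^{p+1}=M_j$, where $M_j=S(\Omega^j)^{\frac{p+1}{p-1}}$. If $0\ne v\in H_0^1(\Omega^j)$ and $q(v)\le\|v\|_{p+1}^{p+1}$, then $q(v)\ge M_j$, with equality only if $v\in\mathcal K_j$ or $-v\in\mathcal K_j$.

Choose $\xi\in C_c^\infty(\R^N)$ with $0\le\xi\le1$ and $\xi=1$ near $0$, such that the functions $\xi_j(x)=\xi(x/R-a_j)$ have disjoint supports. For $u\in H_0^1(\Omega_R)$ let
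$$G_j(u)=I'(u)[\xi_j^2u],\qquad d(u)=\min_{w_j\in\mathcal K_j}\Big\|u-\sum_j\sigma_jw_j(\cdot-Ra_j)\Big\|.$$
For a small $\delta>0$, independent of $R$, put
$$\mathcal N_R=\{u\in H_0^1(\Omega_R):\ d(u)\le\delta,\ G_1(u)=\dots=G_n(u)=0\},\qquad m_R=\inf_{\mathcal N_R}I .$$
Approximate some $w_j\in\mathcal K_j$ by $v_j\in C_c^\infty(\Omega^j)$ with $q(v_j)=\|v_j\|_{p+1}^{p+1}$. By (ii), $\sum_j\sigma_jv_j(\cdot-Ra_j)\in\mathcal N_R$ for large $R$. Therefore
\begin{equation}\label{upper}
\limsup_{R\to\infty}m_R\le c_p\sum_jM_j .
\end{equation}

\begin{lemma}\label{conc}
Let $\delta$ be small enough. If $R_k\to\infty$, $u_k\in\mathcal N_{R_k}$ and $\limsup I(u_k)\le c_p\sum_jM_j$, then $d(u_k)\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. By (ii) and (iii) we may assume that $u_k(\cdot+R_ka_j)\rightharpoonup v_j\in H_0^1(\Omega^j)$, with $\|v_j-\sigma_jw_j\|\le\delta$, where $w_j\in\mathcal K_j$ is the limit of the ground states realizing $d(u_k)$. For small $\delta$ this implies $v_j\ne0$ and $-\sigma_jv_j\notin\mathcal K_j$.

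Choose $v_{j,k}\in C_c^\infty(\Omega^j)$ converging to $v_j$ in $H^1$, so slowly that the support of $v_{j,k}(\cdot-R_ka_j)$ lies in $\Omega_{R_k}\cap\{\xi_j=1\}$. Put
$$r_k=u_k-\sum_jv_{j,k}(\cdot-R_ka_j)\in H_0^1(\Omega_{R_k}).$$
Then $\limsup\|r_k\|\le(n+1)\delta$ and $r_k(\cdot+R_ka_j)\rightharpoonup0$. The Brezis--Lieb lemma gives
\begin{align}
0=G_j(u_k)&=q(v_j)-\|v_j\|_{p+1}^{p+1}+G_j(r_k)+o(1),\label{splitG}\\
I(u_k)&=\sum_jI(v_j)+I(r_k)+o(1).\label{splitI}
\end{align}
Since $|\nabla\xi_j|=O(1/R_k)$, we have
$$G_j(r_k)\ge q(\xi_jr_k)-\|r_k\|_{p+1}^{p-1}\|\xi_jr_k\|_{p+1}^2+o(1).$$
By (i) and Sobolev's inequality, $\liminf G_j(r_k)\ge0$ if $\delta$ is small. So \eqref{splitG} gives $q(v_j)\le\|v_j\|_{p+1}^{p+1}$, and (iii) gives $q(v_j)\ge M_j$.

Next, $\sum_jG_j(r_k)\le q(r_k)+o(1)$, because $\sum_j\xi_j^2\le1$ and $\lambda\ge0$. We subtract $\frac1{p+1}$ times the sum of the equations \eqref{splitG} from \eqref{splitI}, and obtain for small $\delta$
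\begin{align*}
I(u_k)&\ge c_p\sum_jq(v_j)+c_p\,q(r_k)-\frac1{p+1}\|r_k\|_{p+1}^{p+1}+o(1)\\
&\ge c_p\sum_jq(v_j)+\frac{c_p}2\,q(r_k)+o(1).
\end{align*}
By the assumption on $I(u_k)$, it follows that $r_k\to0$ and $q(v_j)=M_j$. Hence $\sigma_jv_j\in\mathcal K_j$ and $d(u_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
By \eqref{upper} and Lemma \ref{conc}, there are numbers $\delta_R\to0$ such that $d(u)\le\delta_R$ for all $u\in\mathcal N_R$ with $I(u)\le m_R+1/R$. For such $u$, the matrix with entries $G_i'(u)[\xi_j^2u]$ is diagonal, because the supports of the $\xi_j$ are disjoint. As $R\to\infty$ its diagonal entries tend, uniformly in $u$, to
$$2M_j-(p+1)M_j=-(p-1)M_j .$$
Fix $R$ so large that $\delta_R<\delta$ and these entries are bounded away from $0$. Near every such $u$, the set $\mathcal N_R$ is then a $C^1$-manifold of codimension $n$.

The set $\mathcal N_R$ is closed and bounded. Ekeland's variational principle gives a minimizing sequence $u_k\in\mathcal N_R$ and real numbers $b_{i,k}$ with
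$$I'(u_k)-\sum_ib_{i,k}G_i'(u_k)\to0\qquad\text{in }H^{-1}(\Omega_R).$$
Testing with $\xi_j^2u_k$ and using $G_j(u_k)=0$, we find $b_{j,k}\to0$. So $I'(u_k)\to0$. As $\Omega_R$ is bounded and $p$ is subcritical, a subsequence converges to a solution $u_R$ of \eqref{bvp} with $d(u_R)\le\delta_R$.

Finally, let all $\sigma_j=1$. The negative part of $u_R$ then satisfies $\|u_R^-\|_{p+1}=O(\delta_R)$ and $q(u_R^-)=\|u_R^-\|_{p+1}^{p+1}$. By (i) and Sobolev's inequality, $u_R^-=0$ for large $R$. The strong maximum principle gives $u_R>0$.
\end{proof}

\end{document}
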